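\documentclass[amsmath,amssymb,pre]{revtex4}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RS}{\Lambda_{\rm RS}}
\newcommand{\AT}{\gamma_{\rm AT}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\prf}{\medskip\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Exact large deviations of the minimum vertex cover\\ and the domain of validity of the cavity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cavity method predicts a rate function for the minimum vertex cover of Erd\H{o}s-R\'enyi graphs, and a stability (AT) line that bounds its validity. We prove that the predicted potential is exact if and only if it is stable, for all non-zero values of the tilting parameter $y$ in an interval $[-y_0,2.73]$ with $y_0>0$. This gives the rate function on both sides of the typical value for mean degrees $\gamma<e$, and on the entire stable branch for $e\leq\gamma\leq16.5$. We also prove that the AT line is not the phase boundary when $|y|$ is large. As $y\to\infty$ the formula breaks down at $\gamma\sim2ye^{y-2}$, whereas the AT line is doubly exponential in $y$.
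\end{abstract}

\maketitle

\section{Introduction}

The optimal cost of a random optimization problem concentrates when the size $N$ grows, and extensive deviations from it are exponentially rare. Statistical physics offers predictions for the exponents. For the vertex-cover problem, Montanari and Zecchina obtained a rate function with replicas \cite{MZ}. Rivoire \cite{R05}, building on \cite{R04}, then developed a large deviations cavity method and applied it to several graph ensembles. For the binomial ensemble he proposed a phase diagram in which a de Almeida-Thouless (AT) line separates the replica symmetric (RS) phase from a phase with replica symmetry breaking (RSB). These derivations are heuristic.

Rigorous progress has since been made mostly on typical instances. For mean degree $\gamma\leq e$, leaf removal gives the typical cover size \cite{KS,BG} and confirms the RS value \cite{WH}. Frieze found its asymptotics for large $\gamma$ \cite{Fr}. On random regular graphs, the one-step RSB value was proved by Ding, Sly and Sun for large degree \cite{DSS}, and recently by Cs\'oka and Harangi for all degrees $d\geq20$ \cite{CH}. The M\'ezard-Parisi variational formula for the typical free energy is now a theorem for several diluted models \cite{OAI,Pa26}. As for large deviations, formulae have been proved for fully connected spin glasses \cite{Ta,CGKLM} and for the output of the greedy independent set algorithm \cite{Ko}. We know of no earlier proof of the predicted rate function for the optimum itself.

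Here we prove this prediction up to the AT line, along a segment of that line which has the typical transition $\gamma=e$ in its interior. We show that the prediction is false everywhere beyond the line, and that near both ends of the line it is already false in the stable region. None of the proofs uses a computer.

Sec.~\ref{sec:res} recalls the prediction and states the results. Sec.~\ref{sec:rs} proves that the formula is exact in the stated regions, first for atypically small covers and then for atypically large ones. Sec.~\ref{sec:rsb} treats the regions where it fails. The conclusion lists what remains open.

\section{Vertex covers and large deviations}\label{sec:res}

\subsection{The replica symmetric prediction}

Let $G$ have $N$ nodes, each edge being present independently with probability $\gamma/N$. A minimum vertex cover has $N-\alpha(G)$ nodes, where $\alpha(G)$ is the largest size of an independent set. We study
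\begin{equation}
\Lambda_N(y,\gamma)=\frac1N\ln\E\,e^{y\alpha(G)},
\end{equation}
and write throughout
\[
w=e^y,\qquad v=e^{y/2},\qquad\theta=1-1/w .
\]
Let $x$ be the unique positive solution of
\begin{equation}\label{eq:x}
\gamma=x+x(e^x-1)/w ,
\end{equation}
and set $Z=1+(w-1)e^{-x}$, $\eta=x/\gamma=we^{-x}/Z$ and $f=\eta x/w$. The prediction of \cite{R05} is that $\Lambda_N$ converges to
\begin{equation}\label{eq:RS}
\RS(y,\gamma)=\ln Z+\frac{\theta x^2}{2\gamma}.
\end{equation}
(The potential used there is $\mathcal F=y-\RS$.) This expression is stationary in $x$, so that
\begin{equation}\label{eq:der}
\partial_y\RS=\eta+f/2\equiv a(y),\qquad\partial_\gamma\RS=-\theta\eta^2/2 .
\end{equation}
The stability condition of \cite{R05} is $x<v$, that is,
\begin{equation}
\gamma<\AT(y)\equiv v+\frac{e^v-1}{v}.
\end{equation}
The function $\AT$ is increasing, and $\AT(0)=e$.

Call the \emph{backbone} the set of nodes that lie in every maximum independent set. Adding an edge lowers $\alpha$ by one if both its ends are in the backbone, and leaves $\alpha$ unchanged otherwise. Let $\P_y(G)\propto w^{\alpha(G)}\P(G)$ be the tilted law. Differentiating in the edge probability gives
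\begin{equation}\label{eq:russo}
\partial_\gamma\Lambda_N=-\frac\theta2\,\P_y(\text{two uniform nodes are both in the backbone})+O(1/N).
\end{equation}
In particular $\Lambda_N$ is Lipschitz in $\gamma$, uniformly in $N$.

\subsection{The phase diagram}

We say that the RS formula is \emph{exact} at $(y,\gamma)$ if $\Lambda_N\to\RS$, and that it \emph{fails} if $\liminf|\Lambda_N-\RS|>0$. Let $v_*\simeq3.92$ be the positive root of $(1+v)\ln(1+v)=2v$, and put
\[
y_*=2\ln v_*\simeq2.733,\qquad\gamma_*=\AT(y_*)\simeq16.54 .
\]

\stm{Theorem} Let $y\neq0$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] There is $y_0>0$ such that, for $-y_0\leq y\leq y_*$, the RS formula is exact whenever $\gamma\leq\AT(y)$. For $y>y_*$ it is exact whenever $\gamma\leq\gamma_*$.
\item[(ii)] It fails whenever $\gamma>\AT(y)$.
\item[(iii)] For $y\geq4$ it also fails at $\gamma=\AT(y)$ and on an interval below this value. For each $\delta>0$ and all large enough $y$, it is exact for $\gamma\leq(2-\delta)ye^{y-2}$ and fails for $\gamma\geq(2+\delta)ye^{y-2}$.
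\item[(iv)] For $y<0$ it is exact for $\gamma\leq e^y$. For all sufficiently negative $y$, it fails for $\gamma\geq e^{y/41}$.
\end{enumerate}

Parts (i) and (ii) confirm the phase diagram of \cite{R05} for $-y_0\leq y\leq y_*$. Parts (iii) and (iv) correct it at large $|y|$. In particular there is no $\gamma$ at which the formula holds for every $y$, although it is stable for every $y$ when $\gamma<1$.

\subsection{Rate functions}

The predicted rate at $a=a(y)$ is $L=ya(y)-\RS(y,\gamma)$. This means
\begin{equation}\label{eq:rate}
\frac1N\ln\P[\alpha\geq Na(y)]\to-L\quad(y>0),\qquad
\frac1N\ln\P[\alpha\leq Na(y)]\to-L\quad(y<0).
\end{equation}

\stm{Corollary} Eq.~(\ref{eq:rate}) holds on an interval of $y$ on which $a(y)$ increases and covers the following values of $a$.
\begin{enumerate}
\item[(a)] If $\gamma\leq e$, all values strictly between the typical value $a(0)$ and $1$. If $\gamma<e$, an interval just below $a(0)$ as well.
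\item[(b)] If $e<\gamma\leq\gamma_*$, all values in $[a(y_c),1)$, where $\AT(y_c)=\gamma$. For $0<y<y_c$ the probability is exponentially smaller than predicted.
\item[(c)] For each $\delta>0$ and all large enough $\gamma$, all $a<1$ with $a\geq\frac2\gamma(\ln\gamma-\ln\ln\gamma-\ln2+1+\delta)$.
\end{enumerate}
With $\delta=0$, the last expression is the typical value up to $o(1/\gamma)$ \cite{Fr}.

\prf In each case the formula is exact on a half-line $y\geq y_1$. We may take $y_1=0$ if $\gamma=e$, some $y_1<0$ if $\gamma<e$, and $y_1=y_c$ in (b). On this half-line $\RS$ is analytic, and it is convex as a limit of convex functions. Since $a(y)<1$ and $a(y)\to1$ as $y\to\infty$, it is strictly convex.

Chernoff's inequality gives the upper bounds in (\ref{eq:rate}). For $y'>y_1$, differentiability implies $\alpha/N\to a(y')$ in $\P_{y'}$-probability. Changing measure and letting $y'\to y$ from the side of the tail gives the lower bounds. The last claim of (b) is Chernoff's inequality combined with $\limsup\Lambda_N<\RS$, which is proved in Sec.~\ref{sec:AT}.

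For (c), define $y_1$ by $\gamma=(2-\delta')y_1e^{y_1-2}$ with $\delta'$ small. As $\gamma\to\infty$, Eq.~(\ref{eq:x}) gives $\gamma a(y_1)=2(\ln\gamma-\ln\ln\gamma-\ln2+1)-\ln(1-\delta'/2)+o(1)$.\fin

\section{The replica symmetric phase}\label{sec:rs}

\subsection{An interpolation bound}

One inequality comes from the interpolation method of Franz and Leone \cite{FL} and of Panchenko and Talagrand \cite{PT}. We apply it to a fractional moment, as was done for fully connected models in \cite{Ta}.

Let $\mu>0$ and $\mu\geq y$, and put $m=y/\mu$ and $\vartheta=1-e^{-\mu}$. Let $\xi_1,\xi_2,\dots$ be independent with a law $\pi$ on $[0,1]$, and let $K$ be an independent Poisson variable of mean $\gamma$. Define
\begin{equation}\label{eq:Phi}
\Phi(\mu,\pi)=\ln\E\Big[1+(e^\mu-1)\prod_{i\leq K}(1-\xi_i)\Big]^m+\frac\gamma2\Big(1-\E[1-\vartheta\xi_1\xi_2]^m\Big),
\end{equation}
where the powers are taken inside the expectations.

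\stm{Lemma 1} For $y\neq0$, $\limsup_N\Lambda_N/y\leq\Phi(\mu,\pi)/y$.

\prf For $t\in[0,1]$, let $G_t$ have a Poisson number of edges, of mean $t\gamma/N$, on each pair of nodes. Give each node a Poisson number of marks, of mean $(1-t)\gamma$, with independent values of law $\pi$. A mark $\xi$ deletes its node with probability $\xi$, independently of the others. Let $D$ be the deleted set, and let $Y_t$ be the average of $e^{\mu\alpha(G_t-D)}$ over the deletions only. Write $\langle\cdot\rangle$ for the corresponding Gibbs average over independent copies $D^1,D^2,\dots$.

Put $\varphi(t)=N^{-1}\ln\E Y_t^m$. Then $\varphi(0)$ is the first term of (\ref{eq:Phi}), and $\varphi(1)=\Lambda_N+O(1/N)$ by (\ref{eq:russo}).

Let $\beta_i$ indicate that $i$ is in the backbone of $G_t-D$. An extra edge $ij$ multiplies $Y_t$ by $1-\vartheta\langle\beta_i\beta_j\rangle$. An extra mark $\xi$ at $i$ multiplies it by $1-\vartheta\xi\langle\beta_i\rangle$. Expand $(1-z)^m=1-\sum_{k\geq1}c_kz^k$, where $c_k/m\geq0$ because $m\leq1$. With $Q_k=N^{-1}\sum_i\beta_i^1\cdots\beta_i^k$ and $q_k=\E\xi_1^k$, differentiation of the Poisson means gives
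\[
\varphi'(t)=\frac\gamma2\sum_{k\geq1}c_k\vartheta^k\left(q_k^2-\frac{\E\,Y_t^m\langle(Q_k-q_k)^2\rangle}{\E\,Y_t^m}\right)+O(1/N).
\]
Divide by $y$, drop the terms containing $(Q_k-q_k)^2$, and integrate.\fin

The choice $\pi=\eta\delta_1+(1-\eta)\delta_0$ gives $\Phi=\RS$. For $y>0$ it therefore remains to bound $\Lambda_N$ from below.

\subsection{A planted ensemble}

Assume $y>0$ and $x<v$. We plant a frozen configuration in the sense of \cite{DSS} and estimate the relative entropy of the resulting graph law. This strategy is also followed, for typical regular graphs, in \cite{CH}.

A \emph{pattern} $\sigma$ is a partition of the nodes into sets $I,F,C$, with $|I|=\lfloor\eta N\rfloor$ and $|F|=2\lfloor fN/2\rfloor$, together with a perfect matching $M$ of $F$. The limiting densities are
\begin{equation}\label{eq:dens}
\eta=we^{-x}/Z,\qquad f=xe^{-x}/Z,\qquad c=[1-(1+x)e^{-x}]/Z .
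\end{equation}
A graph is \emph{compatible} with $\sigma$ if it contains $M$, no edge joins $I$ to $I\cup F$, and each node of $C$ has at least two neighbors in $I$. Under the planted law $\Q$, the pattern is uniform and $G$ is drawn from $\P$ conditioned on compatibility. Below, $H$ denotes entropy under $\Q$.

\stm{Lemma 2} If $H(I|G)=o(N)$, the RS formula is exact.

\prf Let $\bar u$ be the partner of $u\in F$ in $M$. Define heights recursively: ${\rm ht}(u)\leq k$ if every neighbor $u'\in F\setminus\{\bar u\}$ of $u$ has ${\rm ht}(\bar u')\leq k-1$. Height $0$ means that there is no such neighbor. The exploration $u\to\bar u'$ converges to a Poisson branching process of mean $\gamma f=x^2/w<1$. The expected number of nodes of infinite height is therefore $o(N)$.

In each pair with an end of finite height, select an end of least height. If two selected nodes $u,u'$ were adjacent, we would have ${\rm ht}(u)>{\rm ht}(\bar u')\geq{\rm ht}(u')$, and symmetrically ${\rm ht}(u')>{\rm ht}(u)$. So the selected nodes together with $I$ are independent, and $\E_\Q\alpha\geq Na(y)-o(N)$.

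The pair $(G,I)$ determines $F$, as the set of nodes outside $I$ with no neighbor in $I$. By induction on the height, a node $u$ of finite height is matched to $\bar u$ in every perfect matching of $G[F]$. Naming the partners of the remaining nodes costs entropy $o(N)$, since degrees have bounded second moment. Hence $H(\sigma|G)=o(N)$.

The number of patterns times the probability of compatibility is $e^{N\Sigma+o(N)}$, where
\[
\Sigma=-\eta\ln\eta-f\ln f-c\ln c+\frac f2[\ln(\gamma f)-1]-\frac{\gamma\eta^2}2-\gamma\eta f+c\ln[1-(1+x)e^{-x}] .
\]
Substituting (\ref{eq:dens}) gives $\Sigma=\RS-ya(y)$. The graph marginal of $\Q$ has relative entropy $D(\Q\|\P)=-N\Sigma+H(\sigma|G)+o(N)$. Jensen's inequality, in the form
\begin{equation}\label{eq:gibbs}
N\Lambda_N\geq y\,\E_\Q\alpha-D(\Q\|\P),
\end{equation}
now gives $\liminf\Lambda_N\geq\RS$.\fin

\subsection{Reconstruction up to the AT line}

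We now recover $I$ from the local structure of $G$. Explore the planted graph from a uniform root. Give a node the field $h=1$ if it lies in $I$ or is matched to its parent, and $h=0$ otherwise. As $N\to\infty$ we find the following.
\begin{itemize}
\item A node of $I$ has a Poisson number of children in $C$, of mean $x(e^x-1)/w=\gamma-x$. By size-biasing, the number of further neighbors in $I$ of each such child is Poisson$(x)$ conditioned to be positive.
\item A node of $F\cup C$ has a Poisson number of children in $F\cup C$ along edges outside $M$, of mean $\gamma(1-\eta)=\gamma-x$.
\item Such a child, like a root in $F\cup C$, has one child of field $1$ if it lies in $F$, and at least two if it lies in $C$. By (\ref{eq:dens}), this number is again Poisson$(x)$ conditioned to be positive.
\end{itemize}
The local limit is thus a two-type branching process. Its root has $h=1$ exactly when it lies in $I$, which has probability $\eta$.

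This tree can be described recursively. Attach a Poisson$(\gamma)$ number of independent copies of it to a new root. Set $h=1$ at the new root if and only if no child has field $1$, and reweight by $w^h/Z$.

Let $\xi^{(n)}$ be the probability that $h=1$ at the root, given the tree up to depth $n$ without its fields. Its mean is $\eta$. Let $\xi_1,\dots,\xi_K$ be a Poisson$(\gamma)$ number of independent copies of $\xi^{(n)}$, and let $P=\prod_i(1-\xi_i)$. Relative to the law of these copies, the events $h=1$ and $h=0$ have densities $wP/Z$ and $(1-P)/Z$. For a bounded function $g\geq0$ with $g(0)=0$, put $b_n=\E[(1-\xi^{(n)})g(r^{(n)})]$, where $r=\xi/(1-\xi)$ denotes the odds. Then
\begin{equation}\label{eq:DE}
b_{n+1}=\frac1Z\,\E\big[P\,s\,g(w/s);\ 0<P<1\big],\qquad1+s=\frac1P=\prod_i(1+r_i).
\end{equation}
Following one functional through such a recursion is a standard device of coding theory \cite{RU}. What we need is a function $g$ for which the linear stability rate $x/v$ also controls the nonlinear recursion. Define
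\[
R(r)=\frac{r\ln(1+w/r)}{v\ln(1+r)},\qquad
g(r)=\begin{cases}\ln(1+r),&r\leq v,\\ \ln(1+r)\min\{1,R(r)\},&r\geq v,\end{cases}\qquad
x_*=v\inf_{0<r\leq v}R(r).
\]
Note that $R(v)=1$, so $x_*\leq v$. Also $g\leq v$, and $g(r)$ is at least a positive constant times $\min(r,1)$.

\stm{Lemma 3}
\begin{enumerate}
\item[(1)] If $1+s=\prod_i(1+r_i)$ with $r_i\geq0$, then $g(s)\leq\sum_ig(r_i)$.
\item[(2)] $x_*g(r)\leq r\,g(w/r)$ for all $r>0$.
\item[(3)] $x_*=v$ for $0<y\leq y_*$, and $x_*\geq v_*+y-y_*$ for $y\geq y_*$.
\end{enumerate}

\prf (1) Let
\[
\omega(r)=\frac{(1+r)\ln(1+r)}r-1=\int_{-\infty}^0\ln(1+re^\tau)\,e^\tau d\tau ,
\]
which is increasing. The function $t\mapsto\ln(1+e^t)$ has logarithmic derivative $1/[1+\omega(e^t)]$, so it is log-concave. A convolution of log-concave functions is log-concave \cite{Pr}, and hence $t\mapsto\omega(e^t)$ is log-concave too. It follows that $\omega(r)\omega(w/r)$ is maximal at $r=v$ and non-increasing for $r\geq v$. Now
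\begin{equation}\label{eq:R}
\frac{d\ln R}{d\ln r}=1-\frac1{1+\omega(r)}-\frac1{1+\omega(w/r)}
\end{equation}
has the sign of $\omega(r)\omega(w/r)-1$. On $[v,\infty)$, the function $R$ therefore starts from $1$, possibly increases, and then decreases. So $g(r)/\ln(1+r)$ is non-increasing on $(0,\infty)$. Since $s\geq r_i$ and $\ln(1+s)=\sum_i\ln(1+r_i)$, (1) follows.

(2) For $r\geq v$ we have $rg(w/r)=r\ln(1+w/r)\geq vg(r)$. For $r\leq v$ we have $rg(w/r)=\min\{vR(r),v\}\ln(1+r)\geq x_*g(r)$.

(3) The condition $v\leq v_*$ is equivalent to $\omega(v)\leq1$. In that case (\ref{eq:R}) is non-positive everywhere, and $x_*=v$.

For $v>v_*$, fix $r\leq v$ and regard $J=r\ln(1+w/r)/\ln(1+r)$ as a function of $y$. Let $v_1=\max(r,v_*)$. At $w=v_1^2$ we have $J\geq v_1\geq v_*+2\ln(v_1/v_*)$. For $w\geq v_1^2$,
\[
\partial_yJ=\frac{r}{(1+r/w)\ln(1+r)}\geq\frac{\sqrt{1+r}}{1+r/w}\geq1,
\]
because $2/w+r/w^2\leq1$. Integrating gives $J\geq v_*+y-y_*$.\fin

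Apply (2) with $r=w/s$, then (1), in Eq.~(\ref{eq:DE}). The Poisson identity $\E[P\sum_ig(r_i)]=\gamma b_n\E P=\gamma b_ne^{-x}$ gives
\begin{equation}
b_{n+1}\leq\frac{w\gamma e^{-x}}{Zx_*}\,b_n=\frac x{x_*}\,b_n .
\end{equation}
If $x<x_*$, then $b_n\to0$, and so $\E\min(\xi^{(n)},1-\xi^{(n)})\to0$. Whether a node lies in $I$ can thus be decided from a large ball around it, with arbitrarily small error probability. Fano's inequality gives $H(I|G)=o(N)$, and Lemma 2 applies. The case $x=x_*$ follows by continuity in $\gamma$.

For $0<y\leq y_*$, the condition $x\leq x_*$ is $\gamma\leq\AT(y)$. For $y=y_*+t$ with $t>0$, the right-hand side of (\ref{eq:x}) at $x=v_*+t$ increases with $t$, so it exceeds $\gamma_*$. This proves part (i) for $y>0$.

\subsection{Large connectivities}

For large $y$, a global argument reaches much further. Fix $\delta>0$, take $y$ large, and assume $x\leq2y-2-\delta$, so that $x<v$. We show that for each $k_1>0$, with $\Q$-probability tending to one, every compatible pattern $(I',F',C',M')$ has $|I\setminus I'|\leq k_1|I|$. Since $|I'|=|I|$, this implies $H(I|G)=o(N)$.

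Write $D=I\setminus I'$ and $|D|=n=k|I|$, and let $H_2$ be the binary entropy function. Recall that $|F|\sim|I|x/w$ and $|C|\sim|I|(e^x-1-x)/w$.

\emph{Distant patterns, $k\geq y^{-3}$.} The set $I'\setminus I$ is an independent set of $n$ nodes of $F\cup C$, none of which has a neighbor in $I\setminus D$. For fixed $D$, nodes have this last property independently of each other and of the edges inside $F\cup C$. The probabilities sum to at most $\nu=|I|(e^{xk}+x)/w$. The expected number of possible $I'$ is therefore at most
\[
\binom{|I|}n\frac{\nu^n}{n!}\Big(1-\frac\gamma N\Big)^{\binom n2}\leq e^{n[\chi(k)+o(1)]},\qquad
\chi(k)=\frac{H_2(k)}k+1-\ln k-y+\ln(e^{xk/2}+x).
\]
For $k\leq1-y^{-1/2}$ we have $\chi\leq-\sqrt y+O(\ln y)$. For larger $k$ we have $\chi\leq-\delta/2+o(1)$ as $y\to\infty$. So these patterns are absent with high probability.

\emph{Close patterns, $k_1\leq k\leq y^{-3}$.} Let $T$ be the set of nodes of $C$ whose neighbors in $I$ all lie in $D$, and let $X$ be the number of edges between $T$ and $D$. The disjoint sets $C\cap I'$ and $C\cap F'$ are contained in $T$. Each node of $D\cap C'$ has at least two neighbors in $C\cap I'$. The nodes of $D\cap F'$ have distinct partners in $C\cap F'$, each with at least two edges to $D$. Hence $X\geq2n$.

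Fix $D$, and put $\zeta=\min(1,\sqrt{wk})$ and $z=\zeta/(xk)>1$. Independence over the nodes of $C$ gives
\[
\E_\Q z^X\leq\exp\big[(1+o(1))\,|I|\,(e^\zeta-1-\zeta)/w\big]\leq e^{|I|\zeta^2/w}\leq e^n .
\]
The expected number of sets $D$ of size $n$ with $X\geq2n$ is then at most
\[
(e/k)^n\,e^n\,z^{-2n}=\big[e^2x^2\max(k,1/w)\big]^n\leq2^{-n},
\]
so these patterns are absent as well.

The formula is thus exact for $x\leq2y-2-\delta$. By (\ref{eq:x}), $x=2y-2\pm\delta$ corresponds to $\gamma\sim2ye^{y-2\pm\delta}$. This proves the exactness claim in (iii).

\subsection{Negative temperatures}

For $y<0$, Lemma 1 bounds $\Lambda_N$ from below, and a construction cannot supply the other bound. We work instead with the tilted law $\P_y$ itself. We derive cavity identities that hold for every limit point, in the spirit of \cite{Pa13}, and deduce that leaf removal determines almost all fields.

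\subsubsection{Limit objects}

Under $\P_y$, each edge is present with probability at most $\gamma/(wN)$, given all the others. The graph is therefore stochastically dominated by a sparse binomial graph. In particular, the balls of fixed radius around finitely many uniform nodes have tight sizes, and they are disjoint trees with high probability.

Let $\rho_N$ be the empirical law of the rooted neighborhoods in $G$. Sample independent uniform nodes $u_1,u_2,\dots$, and for a finite set $A$ of indices put
\[
\Delta(A)=\alpha(G)-\alpha(G-\{u_i:i\in A\}).
\]
Adding one index increases $\Delta$ by $0$ or $1$. Along a subsequence, $\rho_N$, the neighborhoods of the $u_i$, and $\Delta$ converge jointly in law to some $(\rho,(T_i),\Delta)$. From now on we condition on $\rho$. The trees $T_i$ are then independent with law $\rho$. Moreover $T_j$ is independent of the other trees and the values $\Delta(A)$ with $j\notin A$, taken together.

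On a rooted tree, give a node the value $1$ once all its children have value $0$, and the value $0$ once some child has value $1$. The process starts from the leaves, which get the value $1$. Nodes that never receive a value get the symbol $*$. A value $0$ or $1$ is decided by a finite ball. By induction from $\alpha(G)=\max\{\alpha(G-u),1+\alpha(G-u-\partial u)\}$, where $\partial u$ is the set of neighbors of $u$,
\begin{equation}\label{eq:det}
\Delta(A\cup\{i\})=\Delta(A)+h\quad\text{if $i\notin A$ and the root of $T_i$ has value $h\in\{0,1\}$.}
\end{equation}
Let $U/\gamma$ and $S/\gamma$ be the $\rho$-probabilities of the root values $1$ and $*$. Let $\iota$ be the $\rho$-probability that the root is isolated. Our aim is to show that $S=0$.

\subsubsection{Cavity identities}

Write $[n]=\{1,\dots,n\}$. Take disjoint index sets $A_1,\dots,A_n$ of sizes $k_1,\dots,k_n$, and join a new node $i$ to the sampled nodes indexed by $A_i$. Adding the new nodes of a set $B\subset[n]$ increases $\alpha$ by
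\[
\Gamma(B)=\max_{B'\subset B}\Big[|B'|-\Delta\Big(\bigcup_{i\in B'}A_i\Big)\Big].
\]
Once all $n$ are present, deleting those of $B$ costs $\Delta'(B)=\Gamma([n])-\Gamma([n]\setminus B)$. Let $T_i'$ be the tree formed by the new node $i$ and the $T_j$ with $j\in A_i$. For every non-negative function $\phi$ of $n$ trees and of a set function on $[n]$,
\begin{equation}\label{eq:cav}
\E\,\phi(T_1,\dots,T_n,\Delta)=\iota^n\sum_{k_1,\dots,k_n\geq0}\ \prod_i\frac{\gamma^{k_i}}{k_i!}\ \E\big[w^{\Gamma([n])-n}\phi(T_1',\dots,T_n',\Delta')\big].
\end{equation}

To prove this, fix the degrees $k_i$ of $u_1,\dots,u_n$ at finite $N$, order their neighbors, and erase their $k=\sum k_i$ edges. Up to events of vanishing probability, this is a bijection onto graphs with $n$ marked isolated nodes and a list of $k$ further nodes. The probability of the original graph is $[\gamma/(N-\gamma)]^kw^{\Gamma([n])-n}$ times that of the new one. Averaging over the marked isolated nodes produces the factor $\iota^n$.

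The operation changes $\rho_N$ by $o(1)$, so a bounded continuous function of $\rho_N$ may be inserted on both sides. Passing to the limit gives the conditional identity for fixed degrees and bounded local $\phi$. It extends to measurable $\phi$, and summing over the degrees gives (\ref{eq:cav}).

Take $n=1$. The choice $\phi=1$ shows that $\iota>0$. The root values $1$ and $0$ give, by (\ref{eq:det}),
\[
U=\gamma\iota\,e^{\gamma-U-S},\qquad\gamma-U-S=\gamma\iota\,(e^\gamma-e^{\gamma-U})/w .
\]
Hence $U>0$ and
\begin{equation}\label{eq:Psi}
\gamma=\Psi_v(U,S)\equiv U+S+\frac Uw\,e^S(e^U-1).
\end{equation}

If $S=0$, this is (\ref{eq:x}), so $U=x$. By (\ref{eq:det}), two uniform nodes are then both in the backbone with probability $\eta^2$. Suppose that $S=0$ almost surely for every limit point, at every mean degree up to $\gamma$. Then (\ref{eq:der}) and (\ref{eq:russo}) give $\partial_\gamma\Lambda_N\to\partial_\gamma\RS$ on that range. Integrating from $\gamma=0$, where both functions equal $y$, shows that the formula is exact.

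Suppose now that $S>0$. Let $\mathbf P$ and $\mathbf E$ refer to the law of $\Delta$ given that all the trees involved have root value $*$. Children of value $0$ do not affect $\Delta$ and can be summed out of (\ref{eq:cav}). This leaves
\begin{equation}\label{eq:star}
\mathbf E\,\phi(\Delta)=U^n\sum_{k_1,\dots,k_n\geq1}\ \prod_i\frac{S^{k_i-1}}{k_i!}\ \mathbf E\big[w^{\Gamma([n])-n}\phi(\Delta')\big].
\end{equation}
Abbreviate $\Delta(\{1,2\})$ as $\Delta_{12}$, and so on. Put $W=(e^S-1)/S$ and
\begin{gather*}
p=\mathbf P(\Delta_1=1),\qquad p_0=\mathbf P(\Delta_{12}=0),\qquad p_2=\mathbf P(\Delta_{12}=2),\\
q=\mathbf P(\Delta_1=1,\ \Delta_{123}\geq2),\qquad q'=\mathbf P(\Delta_{23}=\Delta_{123}=1).
\end{gather*}
We claim that
\begin{gather}
w+(1-w)p=UW,\qquad p\geq U(1-p)+\tfrac12USp_0,\label{eq:one}\\
p_2\geq U^2p_0,\qquad p_0\geq(U/w)^2(p_2+Sq),\label{eq:two}\\
q\geq U^3q'/w,\qquad p\leq q+q'+p_0 .\label{eq:three}
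\end{gather}

For (\ref{eq:one}), take $n=1$. The equality comes from $\phi=w^{1-\Delta_1}$. For the inequality, note that $\Delta_1'=1$ exactly when $\Delta(A_1)=0$, and keep the terms $k_1=1,2$.

For (\ref{eq:two}), take $n=2$. We have $\Delta_{12}'=2$ when $\Delta(A_1\cup A_2)=0$, and we keep the term $(k_1,k_2)=(1,1)$. We have $\Delta_{12}'=0$ when $\Delta(A_1)\geq1$, $\Delta(A_2)\geq1$ and $\Delta(A_1\cup A_2)\geq2$. Here we keep the terms $(1,1)$, $(1,2)$ and $(2,1)$, and use that $\Delta_{123}\geq2$ implies $\Delta_{23}\geq1$.

For (\ref{eq:three}), take $n=3$ and keep the term $(1,1,1)$, for which $\Gamma(B)=|B|-\Delta(B)$. On the event that defines $q'$ we get $\Delta_1'=1$ and $\Delta_{123}'=2$, with weight $1/w$. Finally, if $\Delta_1=1$, then either $\Delta_{123}\geq2$, or $\Delta_{123}=1$ and $\Delta_{23}\in\{0,1\}$. This gives the last inequality.

\subsubsection{Absence of undetermined fields}

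By (\ref{eq:one}), $Ue^S\geq UW\geq w$. Eq.~(\ref{eq:Psi}) then gives $\gamma>U+S\geq we^{-S}+S\geq w$. So $S>0$ is impossible when $\gamma\leq w$, which proves the exactness claim in (iv).

To complete (i), suppose that (\ref{eq:Psi}) and (\ref{eq:one})--(\ref{eq:three}) have solutions with $S>0$ and $\gamma\leq\AT(y)$ along a sequence $y\uparrow0$. The function $\Psi_v$ increases in both arguments and $\Psi_v(v,0)=\AT(y)$, so $U<v$. Also $S\leq e$ and $UW\to1$. A direct computation gives
\begin{equation}\label{eq:KS}
\ln\Psi_1(1/W,S)=t\coth t-\ln\frac{\sinh t}t=1+\frac{S^2}{24}+O(S^4),\qquad t=S/2 .
\end{equation}
The derivative in $t$ is $1/t-t/\sinh^2t>0$. Since $\gamma\leq e$, we conclude that $S\to0$ and $U\to1$.

By (\ref{eq:one}), $p\geq U/(1+U)$, and consequently
\[
0<w-U^2\leq U(1+U)(W-1)=(1+o(1))S .
\]
From (\ref{eq:two}) we get $(U/w)^2Sq\leq(1-U^4/w^2)p_0$, and so $q\leq(2+o(1))p_0$. Then (\ref{eq:three}) gives $p\leq(5+o(1))p_0$. Thus $p_0\geq1/10-o(1)$, and (\ref{eq:one}) improves to
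\[
p\geq\frac U{1+U}+\Big(\frac1{40}-o(1)\Big)S .
\]
On the other hand $v-U=O(S)$, so
\[
\frac{v+U}{2(1+v)}-\frac U{1+U}=\frac{(v-U)(1-U)}{2(1+v)(1+U)}=o(S).
\]
Eventually, therefore, $p>(v+U)/[2(1+v)]$. By the equality in (\ref{eq:one}), this means
\[
U>U_v(S)\equiv\frac{v(1+v)}{2W-1+v},\qquad\text{and so}\qquad\gamma>\psi(v,S)\equiv\Psi_v(U_v(S),S).
\]

The function $\psi$ is smooth near $(1,0)$, and $\psi(v,0)=\AT(y)$. Since $U_v'(0)=-v/(1+v)$,
\[
\partial_S\psi(v,0)=1+\frac{e^v-1}v-\frac v{1+v}\Big(1+\frac{e^v-1}{v^2}+\frac{e^v}v\Big)=0
\]
for every $v$. As $U_1=1/W$, Eq.~(\ref{eq:KS}) gives $\partial_S^2\psi(1,0)=e/12>0$. Hence $\psi(v,S)\geq\AT(y)$ near $(1,0)$, which contradicts $\gamma\leq\AT(y)$. Part (i) is proved.

\section{Replica symmetry breaking}\label{sec:rsb}

\subsection{Beyond the AT line}\label{sec:AT}

We add a third atom to the RS choice of $\pi$ in Lemma 1. Three-atom trial laws were used for typical regular graphs by Harangi \cite{Ha}, and a second-order perturbation of this kind appears in \cite{CH}.

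Fix $\mu>\max(y,0)$ and let $u=e^{\mu/2}$, so that $u^m=v$. Put $b=v/(1+v)$ and $\kappa=[2u/(1+u)]^m$. For small $\lambda>0$, let $\pi$ have mass $(x-b\lambda)/\gamma$ at $1$, mass $\lambda/\gamma$ at $u/(1+u)$, and the rest at $0$.

Consider the $m$-th power in the first term of (\ref{eq:Phi}). It equals $1$ if some $\xi_i$ equals $1$. Otherwise it equals $w$, $v$ or $\kappa$ when the middle atom occurs zero, one or two times. Its expectation is
\[
1+e^{-x+b\lambda}\Big[w-1+(v-w)\lambda+(\kappa-2v+w)\frac{\lambda^2}2\Big]+O(\lambda^3)
=Z+e^{-x}(\kappa-2b)\frac{\lambda^2}2+O(\lambda^3).
\]
The second term of (\ref{eq:Phi}) equals
\[
\frac1{2\gamma}\Big[\theta(x-b\lambda)^2+2\Big(1-\frac1v\Big)(x-b\lambda)\lambda+\Big(1-\frac\kappa v\Big)\lambda^2\Big]
=\frac{\theta x^2}{2\gamma}-\frac{(\kappa-2b)\lambda^2}{2\gamma v}.
\]
Using $e^{-x}/Z=x/(\gamma w)$, we obtain
\begin{equation}
\Phi=\RS+\frac{(\kappa-2b)\lambda^2}{2\gamma v}\Big(\frac xv-1\Big)+O(\lambda^3),\qquad
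\frac{\kappa-2b}v=\Big(\frac{1+u}2\Big)^{-m}-\Big(\frac{1+u^m}2\Big)^{-1}.
\end{equation}
The function $z^m$ is strictly concave for $0<m<1$ and strictly convex for $m<0$. So $\kappa-2b$ has the sign of $-y$. If $x>v$, then $\Phi/y<\RS/y$ for small $\lambda$, and Lemma 1 proves (ii).

\subsection{Failure inside the stable region}

For $y>0$, take $\pi=\delta_\eta$ and $\mu=y/m$. At $m=1$ we have $\Phi=\RS$, so the formula fails if $\partial_m\Phi>0$ there. With $P=(1-\eta)^K$ and $V=1+(w-1)P$,
\[
\partial_m\Phi\big|_{m=1}=\frac1Z\E[V\ln V-ywP]-\frac\gamma2\Big[(1-\theta\eta^2)\ln(1-\theta\eta^2)+\frac{y\eta^2}w\Big].
\]
We use $\E P=e^{-x}$, $V\ln V\geq V-1$ and $-(1-z)\ln(1-z)\geq z-z^2$. These give
\begin{equation}\label{eq:cond}
\partial_m\Phi\big|_{m=1}\geq\eta\Big[\frac x2\Big(\theta-\eta^2-\frac yw\Big)-y+\theta\Big].
\end{equation}
On the AT line with $y\geq4$ we have $x=v$, $\theta>0.98$, $y/w<0.074$ and $\eta=v^2/(e^v+v^2-1)<0.04$. The bracket in (\ref{eq:cond}) then exceeds $0.45\,e^{y/2}-y+0.98>0$. By continuity it stays positive just below the line. If instead $x\geq2y-2+\delta$, then $\eta\leq e^{2-y}$, and the bracket is positive for large $y$. This completes (iii).

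For $y<0$, denser graphs take over. By (ii) we may assume $\gamma\leq\AT(y)\leq e$. Then $Z\leq w+x\leq2v$ and $\theta<0$, so $\RS\leq y/2+\ln2$.

Apply (\ref{eq:gibbs}) with $\Q$ the binomial ensemble of mean degree $10$. Since $H_2(3/8)<\ln2<5(3/8)^2$, the first moment bound gives $\E_\Q\alpha\leq3N/8+o(N)$. The relative entropy per node tends to $\frac12[10\ln(10/\gamma)-10+\gamma]\leq8-5\ln\gamma$. Therefore
\[
\liminf_N\Lambda_N-\RS\geq|y|/8+5\ln\gamma-9 .
\]
For $\gamma\geq e^{y/41}$ this is positive once $|y|$ is large. This completes (iv) and the proof of the Theorem.

\section{Conclusion}

For vertex covers of binomial graphs, local stability is the exact criterion for the validity of the cavity formula when $-y_0\leq y\leq y_*$ and $y\neq0$. The two signs of $y$ rest on different mechanisms. For $y>0$, the graph reveals the frozen configuration planted in it, even at connectivities well above $e$. For $y<0$, exact cavity identities leave no room for undetermined fields. At large $|y|$ the formula fails before it becomes unstable.

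Several questions remain open. The constant $y_0$ comes from a compactness argument and is not explicit. On the positive side, the first point where the phase boundary leaves the AT line is located only within $y_*\leq y\leq4$. We have not computed the rate function outside the RS phase. Finally, it would be interesting to know whether an analogue of Lemma 3 holds for prescribed degree distributions, or for the coloring problem, which are also treated in \cite{R05}.

\begin{thebibliography}{99}
\bibitem{MZ} A. Montanari and R. Zecchina, Phys. Rev. Lett. {\bf 88}, 178701 (2002).
\bibitem{R05} O. Rivoire, \emph{The cavity method for large deviations}, arXiv:cond-mat/0506164.
\bibitem{R04} O. Rivoire, \emph{Properties of atypical graphs from negative complexities}, arXiv:cond-mat/0312501.
\bibitem{KS} R. M. Karp and M. Sipser, in \emph{Proc. 22nd IEEE Symposium on Foundations of Computer Science} (1981), p. 364.
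\bibitem{BG} M. Bauer and O. Golinelli, Eur. Phys. J. B {\bf 24}, 339 (2001).
\bibitem{WH} M. Weigt and A. K. Hartmann, Phys. Rev. Lett. {\bf 84}, 6118 (2000).
\bibitem{Fr} A. M. Frieze, Discrete Math. {\bf 81}, 171 (1990).
\bibitem{DSS} J. Ding, A. Sly and N. Sun, Acta Math. {\bf 217}, 263 (2016).
\bibitem{CH} E. Cs\'oka and V. Harangi, \emph{The independence ratio of random regular graphs and the limits of factors of iid}, arXiv:2612.51040.
\bibitem{OAI} OpenAI, \emph{The M\'ezard-Parisi formula for diluted spin glasses}, preprint (2026), github.com/openai/math.
\bibitem{Pa26} D. Panchenko, \emph{The M\'ezard-Parisi formula}, arXiv:2610.39545; \emph{The M\'ezard-Parisi formula for diluted Potts models}, arXiv:2611.20345.
\bibitem{Ta} M. Talagrand, J. Stat. Phys. {\bf 126}, 837 (2007).
\bibitem{CGKLM} H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, \emph{One-sided large deviations for the ground-state energy of spin glasses}, arXiv:2603.06368.
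\bibitem{Ko} B. Kolesnik, \emph{Large deviations of the greedy independent set algorithm on sparse random graphs}, arXiv:2011.04613.
\bibitem{FL} S. Franz and M. Leone, J. Stat. Phys. {\bf 111}, 535 (2003).
\bibitem{PT} D. Panchenko and M. Talagrand, Probab. Theory Relat. Fields {\bf 130}, 319 (2004).
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory} (Cambridge University Press, 2008).
\bibitem{Pr} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{Pa13} D. Panchenko, Ann. Probab. {\bf 41}, 1315 (2013).
\bibitem{Ha} V. Harangi, \emph{Improved replica bounds for the independence ratio of random regular graphs}, arXiv:2204.01353.
\end{thebibliography}

\end{document}
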